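\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\frac1n\sum_{l=1}^n}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{The large data limit of the Kalman filter for general linear wave equations with model error}
\author{Claude}
\date{Autonomous unpublished manuscript}
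\maketitle

\begin{abstract}
Lee, McDougall and Stuart studied the large data limit of the Kalman filter for linear waves, assuming that the dynamics, the prior covariance and the noise covariance are diagonal in the Fourier basis. With model error they treated the advection equation. We identify the limit for an arbitrary skew-adjoint model and arbitrary covariances, whenever the true signal has finite mean energy in the norm of the noise and the prior satisfies a condition which is also necessary. The limit is the sum of weighted projections of those frequency components of the truth which resonate with the model. The rescaled posterior covariance converges in trace norm, and its limit vanishes for weakly mixing models. For commuting or elliptic covariances the energy condition can be dropped. The same limit is then attained weakly for every conservative truth, and it is always attained in norm if and only if the model propagator has countable spectrum. Without either hypothesis the result is false: an arbitrarily small smooth shear can drive the filter to infinity. For advection we determine the limit for every velocity error, and obtain the optimal rate $n^{-1/2}$ for almost every one.
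\end{abstract}

\section{Introduction}

The Kalman filter \cite{Kalman} computes the conditional law of the state of a linear Gaussian system as observations arrive. In practice the observations come from a system other than the one built into the filter, and one wants to know what the filter then converges to. Lee, McDougall and Stuart \cite{LMS} posed this question for a model $\partial_tv+\cL v=0$ and a truth $\partial_tv'+\cL'v'=0$, both conservative, observed in Gaussian noise at $n$ equally spaced times. They assumed that $\cL$, the prior covariance $\cC_0$ and the noise covariance $\Gamma$ are Fourier multipliers. They proved consistency when $\cL'=\cL$, and inconsistency when $\cL$ and $\cL'$ describe advection at different constant velocities. They left open whether the diagonal structure is needed, and what the limit is for general $\cL$ and $\cL'$; see the comments following \cite[Assumptions 2.3]{LMS} and preceding \cite[Theorem 3.7]{LMS}. (We use the numbering of the arXiv version.) This paper addresses both questions.

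Section \ref{sec:filter} constructs the filter with no relation assumed between $\cL$, $\cC_0$ and $\Gamma$. Section \ref{sec:general} treats its large data limit in the same generality. Without model error we obtain the rate $n^{-1/2}$ in mean square and $(\log\log n/n)^{1/2}$ almost surely. With model error, Theorem \ref{thm:main} and Corollary \ref{cor:main} show that the estimate of the initial condition $u$ converges to
\begin{equation}\label{eq:M}
M=\sum_\lambda\Pi_\lambda Q_\lambda u .
\end{equation}
Here $\lambda$ runs over the eigenvalues of the model propagator, $Q_\lambda$ is the eigenprojection of the true propagator, and $\Pi_\lambda$ projects onto the eigenspace of the model, orthogonally for the inner product defined by $\Gamma^{-1}$. The truth must have finite mean energy in that inner product, and the prior must satisfy a condition which we show to be necessary.

Section \ref{sec:regular} removes the energy condition for a class of covariances containing those of \cite{LMS} as well as non-stationary Mat\'ern covariances. Formula \eqref{eq:M} then holds as a weak limit for every $\cL'$ and every $u$, and we determine the models for which it always holds in norm. For advection we cover all velocity errors, correct the description of the surviving modes in \cite[Theorem 3.7]{LMS}, and improve its $o(1)$ bound to the exact order $n^{-1/2}$ for almost every error. One might hope that \eqref{eq:M} holds with no hypothesis at all. Section \ref{sec:examples} disproves this by explicit examples.

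We end the introduction with related work. The long-time behaviour of finite dimensional Kalman filters for a perfect noise-free model is studied in \cite{Bocquet,RAV}, and total variation bounds for misspecified nonlinear filters in \cite{GACM}. Posterior contraction for linear inverse problems with non-commuting operators is proved in \cite{ALS,Mathe}, for a fixed and correctly specified forward map, under conditions linking the operators. That a misspecified posterior concentrates on a best-fitting parameter is a principle going back to Berk \cite{Berk}. Averages $\frac1n\sum U^{-l}BV^l$ are the subject of the entangled ergodic theorem \cite{Fidaleo,EK}. It gives their strong limit when $B$ is bounded and $V$ has pure point spectrum, which is one ingredient of Theorem \ref{thm:regular}(ii). They can fail to converge weakly when both operators have continuous spectrum \cite{EK,BK}; our counterexample concerns norm convergence when $U$ has pure point spectrum. In section \ref{sec:general} the role of $B$ is played by the unbounded operator $\Gamma^{-1}$, whose domain need not be invariant. There we use a compactness argument related to the RAGE theorem \cite{RS}. The small divisor and category arguments of section \ref{sec:advection} are of a kind familiar for ergodic averages of rotations; see \cite{CGM} and its references.

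\section{Kalman Filter without Diagonalization}\label{sec:filter}

\subsection{Statistical model}

Let $H$ be a real separable Hilbert space, $\cL$ a skew-adjoint operator on $H$, and $U=e^{-\Delta t\cL}$. We complexify whenever eigenvectors occur, and take inner products to be linear in the first argument. The orthogonal projection onto $\ker(U-\lambda)$ is $P_\lambda$. The statistical model is
\begin{equation}\label{eq:model}
v_0\sim\mu_0=\cN(m_0,\cC_0),\qquad y_l=U^lv_0+\eta_l,\qquad \eta_l\sim\cN(0,\Gamma),
\end{equation}
with $v_0,\eta_1,\eta_2,\dots$ independent and $\cC_0,\Gamma$ injective and trace-class. Write $Y_n=(y_1,\dots,y_n)$. The filtering distribution is the image under $U^n$ of the smoothing distribution $\mathbb P(v_0|Y_n)$, so it is enough to study the latter.

The Cameron--Martin spaces $E_0=\operatorname{Im}\cC_0^{1/2}$ and $E=\operatorname{Im}\Gamma^{1/2}$ carry the norms $\|v\|_0=\|\cC_0^{-1/2}v\|$ and $\|v\|_\Gamma=\|\Gamma^{-1/2}v\|$. Define
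\[
D_n=\{v\in E_0: Uv,\dots,U^nv\in E\},\qquad
q_n(v,g)=(v,g)_0+\sum_{l=1}^n(U^lv,U^lg)_\Gamma ,
\]
and write $q_n(v)=q_n(v,v)$. The space $D_n$ need not be dense in $H$. The map $\iota_nv=(v,Uv,\dots,U^nv)$ identifies $(D_n,q_n)$ with a closed subspace of $\cF_n=E_0\times E^n$. Its adjoint $J_n:\cF_n\to D_n$ is characterized by
\begin{equation}\label{eq:normal}
q_n(J_nr,g)=(r_0,g)_0+\sum_{l=1}^n(r_l,U^lg)_\Gamma,\qquad g\in D_n .
\end{equation}
Thus $\iota_nJ_n$ is an orthogonal projection, $J_n\iota_n=I$, and $q_n(J_nr)\le\|r\|^2_{\cF_n}$. For $h\in H$ define $\cC_nh\in D_n$ by $q_n(\cC_nh,g)=(h,g)$ for all $g\in D_n$. Regarding $J_n$ as a map into $H$, we have
\begin{equation}\label{eq:Cn}
\cC_n=J_nJ_n^*,\qquad (\cC_nh,h)=\sup\{|(h,g)|^2:g\in D_n,\ q_n(g)\le1\}.
\end{equation}

\begin{lemma}\label{lem:basic}
For $n\ge1$, $\|\cC_n\|\le\|\Gamma\|/n$ and $\tr\cC_n\le\tr\Gamma/n$.
\end{lemma}
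\begin{proof}
For $g\in D_n$, Cauchy--Schwarz applied to $(h,g)=\av(U^lh,U^lg)$ gives
\[
|(h,g)|^2\le \frac{q_n(g)}{n^2}\sum_{l=1}^n\|\Gamma^{1/2}U^lh\|^2 .
\]
Hence $n\cC_n\le\av U^{-l}\Gamma U^l$.
\end{proof}

So $J_n:\cF_n\to H$ is Hilbert--Schmidt. Let $\zeta$ be a centred Gaussian vector in $H^{n+1}$ whose covariance is at most $K\operatorname{diag}(\cC_0,\Gamma,\dots,\Gamma)$. For $g\in\cF_n$ the Paley--Wiener integral $(\zeta,g)_{\cF_n}$ is defined and has variance at most $K\|g\|_{\cF_n}^2$. We set $J_n\zeta=\sum_i(\zeta,\iota_nf_i)_{\cF_n}f_i$, where $\{f_i\}$ is an orthonormal basis of $D_n$. This is a centred Gaussian vector in $H$ with covariance at most $K\cC_n$. The next result is the usual conditioning formula \cite{Mandelbaum,Bogachev} in the form that we need.

\begin{thm}\label{thm:posterior}
Let $\zeta=(m_0-v_0,\eta_1,\dots,\eta_n)$. Then $\mathbb P(v_0|Y_n)=\cN(m_n,\cC_n)$, where $m_n=v_0+J_n\zeta$.
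\end{thm}
\begin{proof}
The map $g\mapsto(\zeta,g)_{\cF_n}$ is an isometry of $\cF_n$ onto the Gaussian space generated by $\zeta$. The variable $(y_l-U^lm_0,h)$ is the image of $(-\cC_0U^{-l}h,0,\dots,\Gamma h,\dots,0)$, with $\Gamma h$ in position $l$. A vector $r\in\cF_n$ is orthogonal to all these vectors exactly when $r_l=U^lr_0$ for all $l$. So the data generate the image of $(\iota_nD_n)^\perp$. It follows that $J_n\zeta$, which has law $\cN(0,\cC_n)$, is independent of $Y_n$. Finally, $(v_0+J_n\zeta-m_0,h)$ is the image of $\iota_n\cC_nh-(\cC_0h,0,\dots,0)$, which is orthogonal to $\iota_nD_n$. Hence $m_n$ is $Y_n$-measurable.
\end{proof}

\subsection{Data model}

The data supplied to the filter are $y_l'=z_l+\eta_l'$. Here $(z_l)$ is a deterministic signal and the $\eta_l'$ are independent with law $\cN(0,\Gamma')$. The main case is $z_l=V^lu$ with $V=e^{-\Delta t\cL'}$. We require only that $V$ be unitary for some equivalent inner product, since the energy of a wave usually depends on the coefficients of the equation. By the mean ergodic theorem, $\av\lambda^{-l}V^l$ converges strongly to the eigenprojection $Q_\lambda$ of $V$.

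For general covariances $m_n$ is an unbounded function of the data, and some restriction is needed to evaluate it. In sections \ref{sec:filter} and \ref{sec:general} we suppose that
\begin{equation}\label{eq:data}
z_l=U^lw+r_l,\qquad w-m_0\in E_0,\qquad r_l\in E,\qquad\Gamma'\le K\Gamma .
\end{equation}
Substitution in Theorem \ref{thm:posterior} gives the smoother $\mu_n'=\cN(m_n',\cC_n)$, where
\begin{equation}\label{eq:split}
m_n'=\bar m_n+\xi_n,\qquad \bar m_n=w+J_n(m_0-w,r_1,\dots,r_n),\qquad \xi_n=J_n(0,\eta_1',\dots,\eta_n').
\end{equation}
The vector $\bar m_n$ minimizes $\|v-m_0\|_0^2+\sum_{l\le n}\|U^lv-z_l\|_\Gamma^2$, so it does not depend on the decomposition chosen in \eqref{eq:data}. Throughout, $\chi_n=(\log\log n/n)^{1/2}$.

\begin{lemma}\label{lem:noise}
$\E\|\xi_n\|^2\le K\tr\Gamma/n$. Almost surely, $\|\xi_n\|=O(\chi_n)$ and $\|m_n-v_0\|=O(\chi_n)$.
\end{lemma}
\begin{proof}
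The first claim follows from Lemma \ref{lem:basic}. Put $e_n=m_n-v_0=J_n\zeta$. For $N>n$, the vector $e_N$ is independent of $Y_N$, while $e_{j-1}-e_j=m_{j-1}-m_j$, $j\le N$, are $Y_N$-measurable Gaussian martingale differences. So $e_N,e_{N-1},\dots,e_n$ are the partial sums of independent centred Gaussian vectors. Apply Lemma \ref{lem:levy} with $n=2^i$, $N=2^{i+1}$, $\sigma^2=2^{-i}\tr\Gamma$ and $x=2\log i$. The Borel--Cantelli lemma gives $\|e_n\|=O(\chi_n)$.

Now take an independent Gaussian sequence $\zeta''$ whose entries are independent, with covariances $K\cC_0,K\Gamma-\Gamma',K\Gamma-\Gamma',\dots$. Both sequences $\zeta^\pm=(0,\eta_1',\eta_2',\dots)\pm\zeta''$ have the law of $\sqrt K\zeta$. Hence $2\xi_n=J_n\zeta^++J_n\zeta^-$ is almost surely $O(\chi_n)$.
\end{proof}

\section{Measure Consistency and Model Error for Arbitrary Covariances}\label{sec:general}

\subsection{Limit without model error}

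\begin{thm}\label{thm:perfect}
Let $\cL,\cC_0,\Gamma$ be arbitrary, and let $z_l=U^lu$ with $u-m_0\in E_0$ and $\Gamma'\le K\Gamma$. Then
\[
\E\|m_n'-u\|^2\le\frac{K\tr\Gamma+\|\Gamma\|\,\|u-m_0\|_0^2}{n},\qquad \|m_n'-u\|=O(\chi_n)\quad a.s.
\]
If $\Gamma'=\Gamma$, the almost sure bound also holds for $\mu_0$-almost every $u$.
\end{thm}
\begin{proof}
Take $w=u$ in \eqref{eq:split}. Then $\|\bar m_n-u\|^2\le\|\cC_n\|\,\|u-m_0\|_0^2$ by \eqref{eq:Cn}, and Lemmas \ref{lem:basic} and \ref{lem:noise} apply. The last claim follows from the bound on $m_n-v_0$ and Fubini's theorem.
\end{proof}

The almost sure rate in \cite[Theorem 3.2]{LMS} is $o(n^{-\theta})$ for each $\theta<1/2$. The rate $\chi_n$ is optimal already in that setting, by the law of the iterated logarithm for a single Fourier mode.

\subsection{Limit with model error}

Let $E_\lambda=E\cap\ker(U-\lambda)$. This is a closed subspace of $E$, and we denote by $\Pi_\lambda:E\to E_\lambda$ the projection which is orthogonal for $(\cdot,\cdot)_\Gamma$. The following condition says that the prior does not exclude any eigenvector in $E$.

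\begin{assumption}\label{ass:prior}
For every $\lambda$ and every $\varphi\in E_\lambda$,
\begin{equation}\label{eq:compat}
\min_{\psi\in D_n}\Big(\|\psi\|_0^2+\sum_{l=1}^n\|U^l(\psi-\varphi)\|_\Gamma^2\Big)=o(n).
\end{equation}
\end{assumption}

It holds if $E_0\cap E_\lambda$ is dense in $E_\lambda$ for every $\lambda$. It also holds if the $U^l$ are uniformly bounded on $E$ and $E_0\cap E$ is dense in $E$. Indeed, in either case there is a fixed $\psi\in E_0$ making $\sup_l\|U^l(\psi-\varphi)\|_\Gamma$ as small as we please. It is vacuous if $U$ has no eigenvector in $E$.

\begin{thm}\label{thm:main}
Let $\cL,\cC_0,\Gamma$ satisfy Assumption \ref{ass:prior}. Suppose that the data satisfy \eqref{eq:data}, that
\begin{equation}\label{eq:energy}
\sup_n\av\|r_l\|_\Gamma^2<\infty ,
\end{equation}
and that $\av\lambda^{-l}r_l$ has a weak limit $\hat r(\lambda)$ in $H$ for every eigenvalue $\lambda$ of $U$. Then $\hat r(\lambda)\in E$, the series
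\[
M=w+\sum_\lambda\Pi_\lambda\hat r(\lambda)
\]
converges in $H$, and $\|m_n'-M\|\to0$ almost surely and in mean square.

Conversely, if this conclusion holds for all such signals, then Assumption \ref{ass:prior} holds.
\end{thm}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\begin{corollary}\label{cor:main}
Let Assumption \ref{ass:prior} hold, with $m_0\in E_0$ and $\Gamma'\le K\Gamma$. Let $z_l=V^lu$, and suppose that $\sup_n\av\|V^lu\|_\Gamma^2<\infty$. Then $m_n'$ converges to the limit $M$ in \eqref{eq:M}. Almost surely, the quadratic Wasserstein distances from the smoother to $\delta_M$, and from the filter to $\delta_{U^nM}$, tend to zero.
\end{corollary}
\begin{proof}
Take $w=0$, so that $\hat r(\lambda)=Q_\lambda u$. Both squared distances equal $\|m_n'-M\|^2+\tr\cC_n$.
\end{proof}

\begin{remark}
For an example, let the model and the truth be $\partial_t^2v=\nabla\cdot(a(x)\nabla v)-v$ on $\T^d$, with two different smooth positive coefficients $a$. Let $H=H^1\times L^2$, and let $E=H^{b+1}\times H^b$ with any equivalent Hilbert norm, where $b>d/2$ is an integer. Both groups are bounded on $E$, which is the domain of the $b$th power of either generator. The corollary therefore applies to every $u\in E$, as soon as $E_0$ contains the smooth functions. Theorem \ref{thm:main} also covers non-autonomous and nonlinear truths, since $(r_l)$ need not solve any equation.
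\end{remark}

\subsection{Limit of the rescaled covariance}

For $h\in H$ define $\Gamma_\lambda h\in E_\lambda$ by $(\Gamma_\lambda h,\varphi)_\Gamma=(h,\varphi)$ for all $\varphi\in E_\lambda$. Thus $\Gamma_\lambda$ is the shorted operator \cite{AT} of $\Gamma$ on $\ker(U-\lambda)$, and $0\le\Gamma_\lambda\le P_\lambda\Gamma P_\lambda$. Put $\Gamma_\sharp=\sum_\lambda\Gamma_\lambda$.

\begin{thm}\label{thm:cov}
Under Assumption \ref{ass:prior}, $n\cC_n\to\Gamma_\sharp$ in trace norm. If moreover $z_l=U^lu$, $u-m_0\in E_0$ and $\Gamma'=\Gamma$, then $\sqrt n(m_n'-u)$ converges in law to $\cN(0,\Gamma_\sharp)$, and $n\E\|m_n'-u\|^2\to\tr\Gamma_\sharp$.
\end{thm}
\begin{proof}
See Appendix \ref{app:cov}.
\end{proof}

Without model error, then, the spread of the posterior asymptotically matches the actual error of its mean. We always have $\tr\Gamma_\sharp\le\tr\Gamma$, and $\Gamma_\sharp=\Gamma$ when $\Gamma$ commutes with $U$. So the diagonal case is the least favourable. If $U$ has no eigenvectors, as for transport of mean-zero fields by a weakly mixing flow, then $\Gamma_\sharp=0$ and the root mean square error is $o(n^{-1/2})$.

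\begin{remark}
Suppose that $U$ is also unitary on a Hilbert space $X$, continuously embedded in $H$, which carries $\cN(0,\Gamma)$. Then $D_n\subset X$ for $n\ge1$. The estimates in this section use only the form $q_n$ and the Hilbert--Schmidt embedding of $E$. They therefore hold in the norm of $X$, with covariances and traces computed in $X$.
\end{remark}

\section{Model Error for Signals of Arbitrary Energy}\label{sec:regular}

Condition \eqref{eq:energy} excludes rough initial conditions, and truths which transfer energy to small scales. We now remove it, together with the restriction on $\Gamma'$, for a class of covariances.

\subsection{Regular covariances}

Let $X$ be a Hilbert space continuously embedded in $H$. Suppose that $U$ is unitary on $X$ and that its eigenvectors span a dense subspace of $X$. We call $(\cC_0,\Gamma)$ \emph{regular on $X$} if there are operators $B$ and $B_0$ on $X$ with the following properties. First, $B$ is bounded and $\re(Bv,v)_X\ge\beta\|v\|_X^2$ for some $\beta>0$. Second, $B_0$ is m-accretive, that is, $\re(B_0v,v)_X\ge0$ on its domain and $I+B_0$ is onto. Third, the posterior mean is
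\begin{equation}\label{eq:regular}
m_n=m_0+R_n\av U^{-l}B(y_l-U^lm_0),
\end{equation}
where
\[
R_n=\Big(\frac{B_0}{n}+B_n\Big)^{-1},\qquad B_n=\av U^{-l}BU^l .
\]
By Lemma \ref{lem:standard}(iv), $\|R_n\|\le1/\beta$. So \eqref{eq:regular} is continuous in the data, and defines $m_n'$ for all $m_0$ and $y_l'$ in $X$. We again write $m_n'=\bar m_n+\xi_n$, where $\bar m_n=\E m_n'$.

On the torus $\T^d=\mathbb R^d/\Z^d$ let $\phi_k=e^{2\pi ik\cdot x}$, $\jb k=(1+|k|^2)^{1/2}$ and $\|v\|_{H^t}^2=\sum_k\jb k^{2t}|(v,\phi_k)|^2$. We call a symmetric operator $N$ \emph{elliptic of order $2r$} if, for some $\beta'>0$, all smooth $v$ and all $p$,
\begin{equation}\label{eq:elliptic}
(Nv,v)\ge \beta'\|v\|_{H^r}^2,\qquad|(N\phi_k,\phi_j)|\le C_p\jb{j-k}^{-p}\jb j^r\jb k^r .
\end{equation}
Examples are the Mat\'ern precision operators $(\kappa(x)^2-\nabla\cdot a(x)\nabla)^r$, with $r$ a positive integer and $\kappa,a$ smooth and positive.

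\begin{prop}\label{prop:regular}
Let $H=L^2(\T^d)$, let $\cL$ be a Fourier multiplier, and let $s\ge0$. In each of the following cases $(\cC_0,\Gamma)$ is regular on $X=H^s$, for an equivalent norm in which the $\phi_k$ are orthogonal.
\begin{itemize}
\item[(a)] $\cC_0$ and $\Gamma$ are Fourier multipliers. Here $B=I$ and $B_0=\Gamma\cC_0^{-1}$.
\item[(b)] $\cC_0^{-1}$ and $\Gamma^{-1}$ are elliptic of orders $2a>d$ and $2b>d$. Here the domain $\mathcal D(B_0)$ is $H^{s+2\max(a-b,0)}$.
\end{itemize}
In both cases the matrix of $B$ in the normalized Fourier basis of $X$ satisfies $|B_{jk}|\le C\jb{j-k}^{-d-1}$. On a general space $H$, if $U$, $\cC_0$ and $\Gamma$ commute with one another, then $(\cC_0,\Gamma)$ is regular on $H$, with $B$ and $B_0$ as in (a).
\end{prop}
\begin{proof}
Case (a) and the last statement follow from \eqref{eq:normal} in a common eigenbasis; compare \cite[Corollary 2.2]{LMS}. For (b) see Appendix \ref{app:elliptic}.
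\end{proof}

\subsection{Limit of the conditioned measure}

In this subsection all norms, projections and spectra refer to $X$. The operator $B_\sharp=\sum_\lambda P_\lambda BP_\lambda$ is bounded and satisfies $\re(B_\sharp v,v)\ge\beta\|v\|^2$, so it is invertible. Set
\[
\Pi_\lambda=B_\sharp^{-1}P_\lambda B .
\]
This is a bounded projection onto $\ker(U-\lambda)$, equal to $P_\lambda$ when $B=I$.

\begin{thm}\label{thm:regular}
Let $(\cC_0,\Gamma)$ be regular on $X$, let $m_0\in X$, and let the $\eta_l'$ have any centred Gaussian law on $X$.
\begin{itemize}
\item[(i)] Suppose that $\sup_n\av\|z_l\|<\infty$, and that $\av\lambda^{-l}z_l$ has a weak limit $\hat z(\lambda)$ for every eigenvalue $\lambda$ of $U$. Then, almost surely, $m_n'$ converges weakly to $M=\sum_\lambda\Pi_\lambda\hat z(\lambda)$. Moreover $\|\xi_n\|=O(\chi_n)$ almost surely, and
\[
\E\|m_n'-M\|^2=\|\bar m_n-M\|^2+\frac{\tau+o(1)}{n},\qquad\tau=\sum_\lambda\E\|\Pi_\lambda\eta_1'\|^2 ,
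\]
where $\tau$ is finite, and positive unless $\eta_1'=0$.
\item[(ii)] Let $z_l=V^lu$, where $u\in X$ and $V$ is unitary for an equivalent inner product on $X$. Then (i) applies, with $M$ given by \eqref{eq:M}. If the continuous part of the spectral measure of $u$ for $V$ gives no mass to the spectrum $\sigma(U)$, then $\|m_n'-M\|\to0$ almost surely and in mean square.
\item[(iii)] If $\sigma(U)$ is uncountable and $B_0$ is bounded, there are a bounded skew-adjoint $\cL'$ on $X$ and $u\in X$ for which $M=0$ but $\limsup\|m_n'\|\ge\|u\|>0$ almost surely.
\end{itemize}
\end{thm}
\begin{proof}
See Appendices \ref{app:regular} and \ref{app:counter}.
\end{proof}

In the cases of Proposition \ref{prop:regular} the two definitions of $\Pi_\lambda$ agree on $E\cap X$. To see this, note that Assumption \ref{ass:prior} holds, and apply Theorems \ref{thm:main} and \ref{thm:regular} to the signal $\lambda^lz$ with $m_0=0$.

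\begin{corollary}\label{cor:dichotomy}
Let $U$ have pure point spectrum on $H$. The following are equivalent.
\begin{itemize}
\item[(a)] $m_n'$ converges in norm almost surely, for every regular pair of covariances, every skew-adjoint $\cL'$ and every $u$.
\item[(b)] $\sigma(U)$ is countable.
\end{itemize}
For $\cL=c\cdot\nabla$ on $\T^d$ they hold if and only if $\Delta t\,c\in\mathbb Q^d$.
\end{corollary}
\begin{proof}
A continuous measure gives no mass to a countable set, so (b) implies (a). For the converse, apply Theorem \ref{thm:regular}(iii) with $\cC_0=\Gamma$ diagonal in an eigenbasis of $U$. For advection, the eigenvalues $e^{-2\pi ik\cdot c\Delta t}$ form a subgroup of the circle, which is finite if $\Delta t\,c\in\mathbb Q^d$ and dense otherwise.
\end{proof}

\subsection{The advection equation}\label{sec:advection}

Let $\cL=c\cdot\nabla$ and $\cL'=c'\cdot\nabla$ on $\T^d$, and put $\alpha=\Delta t(c-c')$. We write $\jb u$ for the spatial mean of $u$.

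\begin{thm}\label{thm:advection}
Let the covariances be as in Proposition \ref{prop:regular}(a) or (b), and let $m_0$, $u$ and the noise lie in $X=H^s$.
\begin{itemize}
\item[(i)] For all $c$ and $c'$, $\|m_n'-M\|_X\to0$ almost surely and in mean square. In case (a),
\begin{equation}\label{eq:lattice}
M=\sum_{k:\ k\cdot\alpha\in\Z}(u,\phi_k)\phi_k .
\end{equation}
\item[(ii)] Let $u\in H^{s+\delta}$ for some $\delta>0$, and let $m_0\in\mathcal D(B_0)$. For every $c$ and Lebesgue almost every $c'$ we have $M=\jb u$ and
\begin{equation}\label{eq:rate}
n\,\E\|m_n'-M\|_X^2\to\tau,\qquad\|m_n'-M\|_X=O(\chi_n)\quad a.s.
\end{equation}
In case (a), \eqref{eq:rate} also holds for every $\alpha\in\mathbb Q^d$, provided $m_0-M\in\mathcal D(B_0)$.
\item[(iii)] In case (a), suppose that $u$ is not a trigonometric polynomial, and let $\delta_n\downarrow0$. For a residual set of $\alpha$ we have $M=\jb u$ and $\limsup\delta_n^{-2}\,\E\|m_n'-M\|_X^2=\infty$.
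\end{itemize}
\end{thm}
\begin{proof}
See Appendix \ref{app:advection}.
\end{proof}

\begin{remark}
The hypotheses of (ii) follow from \cite[Assumptions 2.3 and 3.1]{LMS}. So the $o(1)$ bound in the irrational case of \cite[Theorem 3.7]{LMS} improves to the optimal rate for almost every shift. By (iii), no rate is valid for all shifts, even for analytic $u$.

Formula \eqref{eq:lattice} also corrects that theorem. For $\alpha=(p'/p,q'/q)$ in lowest terms, it is stated there that the surviving modes are $p\Z\times q\Z$. This lattice has index $pq$, while the one in \eqref{eq:lattice} has index $\operatorname{lcm}(p,q)$. They agree only if $p$ and $q$ are coprime; for instance, $k=(1,1)$ survives when $\alpha=(1/2,1/2)$. Similarly, $M=\jb u$ for all $u$ requires $1,\alpha_1,\alpha_2$ to be rationally independent, and not merely $\alpha_1,\alpha_2$ to be irrational. The initial condition used for the experiments in \cite{LMS} has modes only on the coordinate axes, so those experiments are unaffected.
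\end{remark}

\section{Illustrations of the Hypotheses}\label{sec:examples}

\subsection{A prior which excludes an eigenvector}

On $\T^2$ take $\cL=0$ and $\Gamma=(I-\triangle)^{-2}$. Let the prior be $\cN(0,\Gamma)$ conditioned to vanish at the origin. Then $E=H^2$ and $E_0=\{v\in H^2:v(0)=0\}$. The prior has full support in $L^2$. But evaluation at the origin is continuous on $E$, so \eqref{eq:compat} fails for $\varphi=1$. By the proof of the converse in Theorem \ref{thm:main}, the smoother does not recover the constant $u=1$, although there is no model error.

\subsection{Divergence caused by a small shear}

We next show that \eqref{eq:energy} cannot be dropped from Theorem \ref{thm:main}. On $\T^2$, with coordinates $(x,y)$, take $\Delta t=1$ and $\cL=\frac12\partial_x$, so that $U^2=I$. Define the covariances by $E=E_0=H^4$ and
\[
\|v\|_\Gamma^2=\|v\|_{H^4}^2+|\jb v+\ell(v)|^2,\qquad \|v\|_0^2=\|v\|_\Gamma^2+\|Uv\|_\Gamma^2,
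\]
where $\ell(v)=\partial_y^2v(0,0)-\partial_y^2v(\tfrac12,0)$. Since $H^4\subset C^2$, $\Gamma$ is a rank-one perturbation of a stationary covariance, with an equivalent Cameron--Martin norm. Assumption \ref{ass:prior} holds. Take $m_0=0$ and $\Gamma'=\Gamma$.

\begin{thm}\label{thm:blowup}
Let $\cL'=(\frac12+\varepsilon\sin2\pi y)\partial_x$ with $\varepsilon\neq0$, and let $u=\cos2\pi x$. The true signal is smooth and bounded by $1$, but for even $n$
\[
\jb{\bar m_n}=-8\pi^4\varepsilon^2\,\frac{n(n+1)}{n+2}.
\]
In particular, the means of the smoother and of the filter are almost surely unbounded, even in the weak topology.
\end{thm}
\begin{proof}
For even $n$ we have $q_n(v,1)=(\frac n2+1)(v+Uv,1)_\Gamma$. Also $(f,1)_\Gamma=2\jb f+\ell(f)$ and $\ell(v+Uv)=0$. So \eqref{eq:normal} with $g=1$ reads
\begin{equation}\label{eq:meanid}
2(n+2)\jb{\bar m_n}=\sum_{l=1}^n\big(2\jb{z_l}+\ell(z_l)\big).
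\end{equation}
Here $z_l=(-1)^l\cos(2\pi x-2\pi\varepsilon l\sin2\pi y)$, so $\jb{z_l}=0$ and $\ell(z_l)=-32\pi^4\varepsilon^2(-1)^ll^2$. Since $\sum_{l\le n}(-1)^ll^2=n(n+1)/2$ for even $n$, the formula follows. Finally, $\xi_n\to0$ by Lemma \ref{lem:noise}, and $U$ preserves spatial means.
\end{proof}

The same covariances show that the weighting in $\Pi_\lambda$ matters even for a constant velocity error. With $\cL'=0$ and $u=\cos2\pi x\cos2\pi y$, formula \eqref{eq:lattice} would give $M=0$, whereas \eqref{eq:meanid} gives $\jb M=-4\pi^2$.

\section{Conclusions}

The large data limit of the Kalman smoother for a conservative linear model is given by the resonance formula \eqref{eq:M}, with no need for a common eigenbasis. The formula holds in norm for signals of finite mean energy, under a necessary and sufficient condition on the prior. For regular covariances it holds weakly for every conservative truth, and countability of the model spectrum decides whether it always holds in norm. It is false without hypotheses: when the covariances are not regular and the energy of the truth grows, an arbitrarily small model error can make the filter diverge.

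Some questions remain. The truth constructed in Theorem \ref{thm:regular}(iii) is not a transport equation, and we do not know whether norm convergence can fail for transport by a smooth incompressible flow. With model error we have given rates only for advection. We have also kept the model autonomous and free of process noise.

\appendix
\section{Basic Results on Gaussian Measures and Operators}

\begin{lemma}\label{lem:levy}
Let $S_1,\dots,S_N$ be the partial sums of independent centred Gaussian vectors in a Hilbert space, with $\E\|S_N\|^2\le\sigma^2$. Then $\mathbb P(\max_j\|S_j\|^2>4\sigma^2x)\le2\sqrt2\,e^{-x}$.
\end{lemma}
\begin{proof}
L\'evy's inequality \cite{LT} bounds the probability by $2\,\mathbb P(\|S_N\|^2>4\sigma^2x)$. If $s_i$ are the eigenvalues of the covariance of $S_N$, then $\E e^{\|S_N\|^2/(4\sigma^2)}=\prod_i(1-s_i/(2\sigma^2))^{-1/2}\le\sqrt2$. Now use Markov's inequality.
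\end{proof}

The following facts are classical; see \cite{RS} for (i) and (ii), \cite{Rosenblum} for (iii), and \cite{Kato} for (iv).

\begin{lemma}\label{lem:standard}
\begin{itemize}
\item[(i)] (von Neumann) If $U$ is unitary and $|\lambda|=1$, then $\av\lambda^{-l}U^l\to P_\lambda$ strongly.
\item[(ii)] (Wiener) If $\nu$ is a finite non-atomic complex measure on the unit circle, then $\av|\int z^l\,d\nu|^2\to0$.
\item[(iii)] (Rosenblum) If the bounded operators $A_1$ and $A_2$ have disjoint spectra, then $YA_2-A_1Y=A_3$ has a bounded solution $Y$ for every bounded $A_3$.
\item[(iv)] An m-accretive operator $A_1$ on a Hilbert space is densely defined, and its adjoint and positive multiples are m-accretive. If $A_2$ is bounded and $\re(A_2v,v)\ge\beta\|v\|^2$ with $\beta>0$, then $A_1+A_2$ has an inverse of norm at most $1/\beta$.
\end{itemize}
\end{lemma}

\section{Proofs of the Limit Theorems}

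The proofs for section \ref{sec:general} rest on two lemmas. The first bounds $n\cC_n$ by a convergent sequence of compact operators. The bound of Lemma \ref{lem:basic} does not serve for the trace, because its trace escapes to infinity when $U$ has continuous spectrum.

\begin{lemma}\label{lem:T}
There are operators $T_n\ge n\cC_n$ which converge in norm to a compact operator $T$, and $T$ vanishes on the orthogonal complement of the eigenvectors of $U$. Moreover, for each $\delta>0$ there is an orthogonal projection $F$ of finite rank such that
\begin{equation}\label{eq:tight}
\limsup_n\tr\big((I-F)\,n\cC_n(I-F)\big)<\delta .
\end{equation}
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ and put
\[
G=\Gamma(\Gamma+\varepsilon)^{-1},\qquad G_n=\av U^{-l}GU^l,\qquad T_n=\varepsilon G_n(I-G_n)^{-1}.
\]
Note that $\|G_n\|\le\|G\|<1$ and $(I-G)\Gamma(I-G)=\varepsilon(G-G^2)$. Given $h$, let $f=(I-G_n)^{-1}h$. For $g\in D_n$ we have $(h,g)=\av((I-G)U^lf,U^lg)$, so
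\[
|(h,g)|^2\le\frac{q_n(g)}n\cdot\frac{\varepsilon}n\sum_{l=1}^n\big((G-G^2)U^lf,U^lf\big)
\le\frac{q_n(g)}n\,\varepsilon\big((G_n-G_n^2)f,f\big).
\]
The second step uses $\|G_nf\|^2\le\av\|GU^lf\|^2$. The last expression equals $n^{-1}q_n(g)(T_nh,h)$. Hence $n\cC_n\le T_n$ by \eqref{eq:Cn}.

Conjugation by $U$ is unitary on the space of Hilbert--Schmidt operators. By Lemma \ref{lem:standard}(i), $G_n$ converges in that space to an operator $G_\sharp\ge0$ which commutes with $U$. So $T_n\to T=\varepsilon G_\sharp(I-G_\sharp)^{-1}$ in norm. The eigenspaces of $T$ for nonzero eigenvalues are finite dimensional and invariant under $U$, hence spanned by eigenvectors of $U$. This proves the first claim.

For the second, write $T_n=\varepsilon G_n+\varepsilon G_n^2(I-G_n)^{-1}$. The first term has trace $\varepsilon\tr G=\sum_i\varepsilon\gamma_i/(\gamma_i+\varepsilon)$, where $\gamma_i$ are the eigenvalues of $\Gamma$. This is less than $\delta/2$ for small $\varepsilon$. For that $\varepsilon$ the second term converges in trace norm. Choose $F$ so that the compression of its limit by $I-F$ has trace less than $\delta/2$.
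\end{proof}

\begin{lemma}\label{lem:key}
Let $v_n\in D_n$ satisfy $q_n(v_n)\le Cn$. Then $(v_n)$ is relatively compact in $H$. If $v_n\to v$ along a subsequence, then $v=\sum_\lambda P_\lambda v$, and along that subsequence
\begin{equation}\label{eq:weakE}
a_n:=\av\lambda^{-l}U^lv_n\to P_\lambda v\quad\text{weakly in }E .
\end{equation}
If in addition $\varphi\in E_\lambda$ satisfies \eqref{eq:compat}, with minimizers $\varphi_n$, then along the subsequence
\begin{equation}\label{eq:test}
n^{-1}q_n(v_n,\varphi_n)\to(P_\lambda v,\varphi)_\Gamma .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:Cn} and Lemma \ref{lem:T}, $|(h,v_n)|^2\le C(T_nh,h)$ for all $h$. So $(v_n)$ is bounded. Suppose that $v_n\to v$ weakly along a subsequence, and take $h=v_n-v$. Since $T_n\to T$ in norm and $T$ is compact, $(v_n-v,v_n)\to0$. Hence $v_n\to v$ in norm. Taking instead a fixed $h$ orthogonal to all eigenvectors of $U$ gives $(h,v)=0$. Therefore $v=\sum_\lambda P_\lambda v$.

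By Lemma \ref{lem:standard}(i), $a_n\to P_\lambda v$ in $H$. By convexity, $\|a_n\|_\Gamma^2\le C$. Together these give \eqref{eq:weakE}. Finally, $U^l\varphi=\lambda^l\varphi$, so
\[
\frac1nq_n(v_n,\varphi_n)=(a_n,\varphi)_\Gamma+\frac1n(v_n,\varphi_n)_0+\av\big(U^lv_n,U^l(\varphi_n-\varphi)\big)_\Gamma .
\]
The last two terms tend to zero by Cauchy--Schwarz and \eqref{eq:compat}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

By Lemma \ref{lem:noise} it is enough to treat $v_n=\bar m_n-w=J_n(m_0-w,r_1,\dots,r_n)$. Condition \eqref{eq:energy} gives $q_n(v_n)=O(n)$. It also shows that the averages $\av\lambda^{-l}r_l$ are bounded in $E$, so they converge to $\hat r(\lambda)$ weakly in $E$. Let $\varphi\in E_\lambda$ and take $g=\varphi_n$ in \eqref{eq:normal}. By Cauchy--Schwarz, \eqref{eq:energy} and \eqref{eq:compat},
\[
\frac1nq_n(v_n,\varphi_n)=\frac1n(m_0-w,\varphi_n)_0+\av(r_l,U^l\varphi_n)_\Gamma
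=\Big(\av\lambda^{-l}r_l,\varphi\Big)_\Gamma+o(1).
\]
Comparing with \eqref{eq:test}, every limit point $v$ of $(v_n)$ satisfies $(P_\lambda v,\varphi)_\Gamma=(\hat r(\lambda),\varphi)_\Gamma$ for all $\varphi\in E_\lambda$. Since $P_\lambda v\in E_\lambda$, this says that $P_\lambda v=\Pi_\lambda\hat r(\lambda)$. Thus $v=\sum_\lambda\Pi_\lambda\hat r(\lambda)$. A relatively compact sequence with a single limit point converges, which proves the direct statement.

For the converse, let $\varphi\in E_\lambda$. Apply the conclusion with $w=m_0$ to the real and imaginary parts of $r_l=\lambda^l\varphi$. By linearity,
\[
v_n=J_n(0,\lambda\varphi,\dots,\lambda^n\varphi)\to\varphi .
\]
The minimum in \eqref{eq:compat} is the squared distance from $(0,\lambda\varphi,\dots,\lambda^n\varphi)$ to $\iota_nD_n$, which equals
\[
n\|\varphi\|_\Gamma^2-\sum_{l=1}^n(U^lv_n,\lambda^l\varphi)_\Gamma=n(\varphi-a_n,\varphi)_\Gamma .
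\]
This is $o(n)$ by \eqref{eq:weakE}, whose proof did not use Assumption \ref{ass:prior}.\qed

\subsection{Proof of Theorem \ref{thm:cov}}\label{app:cov}

Fix $h$ and let $v_n=n\cC_nh$. Then $q_n(v_n)=n^2(\cC_nh,h)=O(n)$. For $\varphi\in E_\lambda$, \eqref{eq:compat} implies that $\varphi_n\to\varphi$ in $H$. So $n^{-1}q_n(v_n,\varphi_n)=(h,\varphi_n)\to(h,\varphi)$. By Lemma \ref{lem:key}, every limit point $v$ has $P_\lambda v=\Gamma_\lambda h$. Hence $n\cC_n\to\Gamma_\sharp$ strongly.

For a positive operator $A$ and an orthogonal projection $F$, the trace norm of $A-FAF$ is at most $2\{\tr A\cdot\tr((I-F)A(I-F))\}^{1/2}$. By \eqref{eq:tight} and Fatou's lemma, a single $F$ of finite rank makes this small both for $\Gamma_\sharp$ and for $n\cC_n$ with $n$ large. Since $F\,n\cC_nF\to F\Gamma_\sharp F$, the convergence holds in trace norm.

Let $J_n^0g=J_n(g,0,\dots,0)$ for $g\in E_0$. If $(g_n)$ is bounded in $E_0$, then $v_n=\sqrt nJ_n^0g_n$ has $q_n(v_n)=O(n)$, and
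\[
n^{-1}q_n(v_n,\varphi_n)=n^{-1/2}(g_n,\varphi_n)_0\to0 .
\]
So $v_n\to0$ by Lemma \ref{lem:key}. Thus $\sqrt n\|J_n^0\|\to0$, and in particular $\sqrt n(\bar m_n-u)\to0$. As $J_n^0J_n^{0*}\le\cC_n$, \eqref{eq:tight} now gives $n\tr J_n^0J_n^{0*}\to0$. The covariance of $\sqrt n\,\xi_n$ is $n\cC_n-nJ_n^0J_n^{0*}$, which therefore tends to $\Gamma_\sharp$ in trace norm. For Gaussian vectors, convergence of the means in norm and of the covariances in trace norm implies both remaining claims \cite{Bogachev}.\qed

\subsection{Proof of Proposition \ref{prop:regular}(b)}\label{app:elliptic}

Let $N$ be elliptic of order $2r$ and let $t\in\mathbb R$. Let $\Lambda$ be the multiplier $\Lambda_k=(\omega^2+|k|^2)^{t/2}$, where $\omega\ge1$. The ratio of $(\omega^2+|j|^2)^{1/2}$ to $(\omega^2+|k|^2)^{1/2}$ and its reciprocal are at most $1+|j-k|/\omega$. Hence
\[
|\Lambda_j/\Lambda_k-1|\le C_t\,\omega^{-1}\jb{j-k}^{|t|+1}.
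\]
By \eqref{eq:elliptic} and Schur's test, $N:H^r\to H^{-r}$ is bounded, and $\Lambda N\Lambda^{-1}-N$ has norm $O(1/\omega)$ between these spaces. So for large $\omega$,
\begin{equation}\label{eq:coercive}
\re(\Lambda N\Lambda^{-1}f,f)\ge\tfrac12\beta'\|f\|_{H^r}^2 .
\end{equation}
By the Lax--Milgram lemma, $N:H^{t+r}\to H^{t-r}$ is an isomorphism, for every $t$.

Write $A=\Gamma^{-1}$ and $A_0=\cC_0^{-1}$. Take $t=s-b$, and $\omega$ so large that \eqref{eq:coercive} holds for both operators. Give $X=H^s$ the norm $\|\Lambda v\|_{H^b}$. Let $S$ be the multiplier $\jb k^{-2b}$, and put $B=SA$ and $B_0=SA_0$. Then $B$ is bounded on $X$, and the bound on $B_{jk}$ follows from \eqref{eq:elliptic}. With $f=\Lambda v$,
\[
(Bv,v)_X=(\Lambda A\Lambda^{-1}f,f),\qquad(B_0v,v)_X=(\Lambda A_0\Lambda^{-1}f,f).
\]
So \eqref{eq:coercive} gives the required lower bounds. The operator $S^{-1}+A_0$ is elliptic of order $2\max(a,b)$. Hence $I+B_0=S(S^{-1}+A_0)$ maps $H^{s+2\max(a-b,0)}$ onto $H^s$, and $B_0$ is m-accretive.

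Finally, $N=A_0+\sum_{l\le n}U^{-l}AU^l$ is elliptic of order $2\max(a,b)$. When the $y_l-U^lm_0$ are smooth, \eqref{eq:normal} gives
\[
m_n-m_0=N^{-1}\sum_{l=1}^nU^{-l}A(y_l-U^lm_0).
\]
Since $S$ commutes with $U$, we have $SN=B_0+nB_n$, and this is \eqref{eq:regular}. The right-hand side is continuous in the data in every Sobolev norm, and smooth vectors are dense in $\cF_n$. So it agrees almost surely with the mean in Theorem \ref{thm:posterior}.\qed

\subsection{Proof of Theorem \ref{thm:regular}(i) and (ii)}\label{app:regular}

If $U\varphi=\lambda\varphi$, then $B_n\varphi\to P_\lambda B\varphi$ by Lemma \ref{lem:standard}(i). Hence $B_n\to B_\sharp$ strongly. For $v\in\mathcal D(B_0)$,
\[
R_nB_\sharp v-v=R_n\big((B_\sharp-B_n)v-n^{-1}B_0v\big)\to0 .
\]
By density, $R_n\to B_\sharp^{-1}$ strongly. The same argument applies to the adjoints. Put $f_n=\av U^{-l}Bz_l$. Then \eqref{eq:regular} gives
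\[
\bar m_n-R_nf_n=m_0-R_nB_nm_0\to0 .
\]
The $f_n$ are bounded, and $(f_n,\varphi)\to(B\hat z(\lambda),\varphi)$ when $U\varphi=\lambda\varphi$. So $f_n$ converges weakly to $f=\sum_\lambda P_\lambda B\hat z(\lambda)$. Since $R_n^*$ converges strongly, $\bar m_n$ converges weakly to $B_\sharp^{-1}f=M$. The convergence is in norm if $f_n\to f$ in norm.

Next, $\xi_n=n^{-1}R_nS_n$, where $S_n=\sum_{l\le n}U^{-l}B\eta_l'$. Lemma \ref{lem:levy} with $N=2^i$ and $x=2\log i$ gives $\|S_n\|=O(n\chi_n)$ almost surely. Let $\Sigma$ be the covariance of $B\eta_1'$ in $X$. Then
\[
\Sigma_n:=\av U^{-l}\Sigma U^l\to\Sigma_\sharp:=\sum_\lambda P_\lambda\Sigma P_\lambda\quad\text{in trace norm}.
\]
Indeed, such convergence is clear for rank-one operators formed from two eigenvectors, these span a dense subspace of the trace class, and averaging is a contraction. Therefore
\[
n\E\|\xi_n\|^2=\tr R_n\Sigma_nR_n^*\to\tr B_\sharp^{-1}\Sigma_\sharp(B_\sharp^{-1})^*=\tau .
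\]
As $\tr\Sigma_\sharp=\E\|B\eta_1'\|^2$, we have $\tau>0$ unless $\eta_1'=0$. This proves (i).

For (ii) we have $\hat z(\lambda)=Q_\lambda u$. The maps $u\mapsto f_n$ are uniformly bounded, so the vectors $u$ for which $f_n$ converges in norm form a closed subspace. It contains each eigenvector of $V$, by Lemma \ref{lem:standard}(i). Now let $V_1$ be the restriction of $V$ to the spectral subspace of a closed set disjoint from $\sigma(U)$. By Lemma \ref{lem:standard}(iii), $B=U^{-1}YV_1-Y$ on this subspace for some bounded $Y$. The sum defining $f_n$ telescopes, and $f_n=O(1/n)$. These two kinds of vector span a dense subspace of the set of $u$ described in (ii).\qed

\medskip
For later use, note that \eqref{eq:regular} implies, for any $v\in X$ with $m_0-v\in\mathcal D(B_0)$,
\begin{equation}\label{eq:bias}
\beta\|\bar m_n-v\|\le\frac{\|B_0(m_0-v)\|}{n}+\|\rho_n(v)\|,\qquad\rho_n(v)=\av U^{-l}B(z_l-U^lv).
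\end{equation}

\subsection{Proof of Theorem \ref{thm:regular}(iii)}\label{app:counter}

We construct a truth with continuous spectrum which, on longer and longer time intervals, imitates different orbits of the model.

The spectrum of $U$ is closed, uncountable and symmetric under conjugation. So it carries a non-atomic probability measure $\nu$ with compact support in the open upper half of the unit circle. Every neighbourhood of a point of the support contains infinitely many eigenvalues of $U$.

We define inductively finite partitions of the support, each refining the last, and discard null cells. Let $\mathcal K_j\subset L^2(\nu)$ be the step functions of the $j$th partition, with $\mathcal K_0=\{0\}$, and let $\pi_j$ be the orthogonal projection onto $\mathcal K_j$. At stage $j$, use Lemma \ref{lem:standard}(ii) to choose $n_j>n_{j-1}$, where $n_0=0$, such that
\begin{equation}\label{eq:wiener}
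\frac1{n_j}\sum_{l=1}^{n_j}\|\pi_{j-1}z^l\|\le\frac1j .
\end{equation}
Then choose the $j$th partition with cells of diameter at most $1/(jn_j)$. To each cell $A$ assign an eigenvalue $\lambda_A$ in the open upper half circle, within $1/(jn_j)$ of $A$ and different from all eigenvalues assigned before. Let $e_A$ be a corresponding unit eigenvector. Define an isometry $I_j$ on $\mathcal K_j$ by $I_j1_A=\nu(A)^{1/2}e_A$, and put $g_j=\sum_A\lambda_A1_A$. Then
\[
I_jg_j^l=U^lI_j1,\qquad|g_j^l-z^l|\le2/j\quad\text{for }l\le n_j .
\]

The $I_j$ have mutually orthogonal ranges, and $\bigcup_j\mathcal K_j$ is dense in $L^2(\nu)$. So there is an isometry $W$ on $L^2(\nu)$ which equals $I_j$ on $\mathcal K_j\ominus\mathcal K_{j-1}$ for each $j$. For $f\in\mathcal K_j$ we have $(W-I_j)f=(W-I_j)\pi_{j-1}f$. Hence, for $l\le n_j$,
\begin{equation}\label{eq:shadow}
\|Wz^l-U^lI_j1\|\le\frac2j+2\|\pi_{j-1}g_j^l\|\le\frac6j+2\|\pi_{j-1}z^l\| .
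\end{equation}

The range of $W$ is orthogonal to its complex conjugate. Define $V$ by $VWf=W(zf)$ on this range, by conjugation on the conjugate range, and as the identity on the orthogonal complement of both. Then $V$ is real and unitary, and $-1\notin\sigma(V)$. So $\cL'=-\Delta t^{-1}\log V$ is real, bounded and skew-adjoint.

Put $u=2\re W1$ and $w_j=2\re I_j1$; all these vectors have norm $\sqrt2$. The spectral measure of $u$ is non-atomic, so $M=0$. By \eqref{eq:wiener} and \eqref{eq:shadow},
\[
\frac1{n_j}\sum_{l=1}^{n_j}\|V^lu-U^lw_j\|\le\frac{16}j .
\]
Since $B_0$ is bounded, \eqref{eq:bias} with $v=w_j$ gives $\|\bar m_{n_j}-w_j\|\to0$. Thus $\|m_{n_j}'\|\to\sqrt2$ almost surely.\qed

\subsection{Proof of Theorem \ref{thm:advection}}\label{app:advection}

\emph{(i)} The operator $V$ is unitary on $X$ and has pure point spectrum, so Theorem \ref{thm:regular}(ii) applies. In case (a), $\Pi_\lambda=P_\lambda$. The mode $\phi_k$ has the same eigenvalue for $U$ and $V$ exactly when $k\cdot\alpha\in\Z$, which gives \eqref{eq:lattice}.

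\emph{(ii)} By Theorem \ref{thm:regular}(i) and \eqref{eq:bias}, it is enough to prove that $n\|\rho_n(M)\|_X^2\to0$. Let $d_n(x)=\av e^{2\pi ilx}$, and let $[x]$ be the distance from $x$ to $\Z$. Then
\[
|d_n(x)|\le\min\Big(1,\frac1{2n[x]}\Big).
\]
So $n|d_n(x)|^2\le1/(2[x])$, and $n|d_n(x)|^2\to0$ when $x\notin\Z$. Let $u_k$ be the coefficients of $u$ in the normalized Fourier basis of $X$.

In case (a), $\|\rho_n(M)\|_X^2=\sum_{k\cdot\alpha\notin\Z}|d_n(k\cdot\alpha)|^2|u_k|^2$. For rational $\alpha$ the numbers $[k\cdot\alpha]$ in this sum are bounded below, so it is $O(n^{-2})$.

For the main assertion put $\theta=\Delta t\,c$, $\theta'=\Delta t\,c'$ and $x_{jk}=j\cdot\theta-k\cdot\theta'$. The $j$th coefficient of $\rho_n(\jb u)$ is $\sum_{k\ne0}d_n(x_{jk})B_{jk}u_k$. By Cauchy--Schwarz,
\[
n\|\rho_n(\jb u)\|_X^2\le C\sum_j\sum_{k\ne0}\jb{j-k}^{-d-1}|u_k|^2\,n|d_n(x_{jk})|^2 .
\]
By dominated convergence, this tends to zero provided that no $x_{jk}$ with $k\neq0$ is an integer and
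\begin{equation}\label{eq:divisors}
\sum_j\sum_{k\ne0}\jb{j-k}^{-d-1}\frac{|u_k|^2}{[x_{jk}]}<\infty .
\end{equation}
Let $\theta'$ be uniformly distributed on $[0,1]^d$. Each $x_{jk}$ with $k\ne0$ is then uniform modulo $1$, and almost surely not an integer. The numbers $\epsilon_{jk}=(\jb{j-k}\jb k)^{-d-1}$ are summable. By Borel--Cantelli, $[x_{jk}]<\epsilon_{jk}$ for only finitely many pairs, almost surely. The part of \eqref{eq:divisors} with $[x_{jk}]\ge\epsilon_{jk}$ has expectation at most
\[
\sum_{j,k}\jb{j-k}^{-d-1}|u_k|^2\,2\log(1/\epsilon_{jk})\le C\sum_k|u_k|^2(1+\log\jb k),
\]
which is finite because $u\in H^{s+\delta}$. So \eqref{eq:divisors} holds for almost every $\theta'$. For these $\theta'$, \eqref{eq:bias} gives $\|\bar m_n-\jb u\|_X=o(n^{-1/2})$, which also shows that $M=\jb u$.

\emph{(iii)} Let $\beta_k$ be the eigenvalues of $B_0$. The $k$th coefficient of $\bar m_n$ is
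\[
\frac{\beta_km_{0,k}+n\,d_n(k\cdot\alpha)u_k}{n+\beta_k},
\]
which is continuous in $\alpha$. Hence the set
\[
O_N=\{\alpha:\|\bar m_n-\jb u\|_X>N\delta_n\text{ for some }n\ge N\}
\]
is open. If $k\ne0$, $u_k\ne0$ and $k\cdot\alpha\in\Z$, the $k$th coefficient tends to $u_k$, so $\alpha\in O_N$. Every point of $\mathbb R^d$ lies within $1/|k|$ of $\{\alpha:k\cdot\alpha\in\Z\}$, and there are infinitely many such $k$. Thus each $O_N$ is dense. Intersect $\bigcap_NO_N$ with the residual set on which $k\cdot\alpha\notin\Z$ for all $k\ne0$. On this intersection $M=\jb u$, and the claim follows from $\E\|m_n'-M\|_X^2\ge\|\bar m_n-M\|_X^2$.\qed

\end{document}
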